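# On the Complexity of Fixed Points in Vector-Valued ℓp Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time needed to approximate a fixed point of a nonexpansive map when distances are measured in an $\ell_p$-sum of Euclidean spaces. Polynomial-time algorithms for the real $\ell_p$ norms were found recently. Outside the even exponents they rely on the order of the real line, and they leave open even the case of complex $\ell_p$. We give a deterministic algorithm that runs in time polynomial in the dimension and in $\log(1/\varepsilon)$, for every fixed rational $1<p<\infty$ and every fixed dimension of the Euclidean summands. It needs only that the map never moves a point away from one unknown fixed point. We also show that polynomial-time solvability is preserved by $\ell_q$-sums of two spaces, which combines our algorithm with the known ones.

## 1 Introduction

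Iteration is the standard way to find the fixed point of a contraction. When the contraction factor is close to one, however, it can take a number of steps exponential in the bit length of that factor. Whether one can do better depends on how distance is measured. For Euclidean distance the ellipsoid method gives a polynomial algorithm [14, 17]. If the metric is part of the input, the problem is CLS-complete [7].

The territory between these extremes has been explored along three lines.

- For the $\ell_p$ norms, polynomially many *evaluations* of the map suffice [2, 13]. These results do not show how to compute the query points efficiently.
- When $p$ is an even integer, the $p$-th power of the norm is a polynomial. Daskalakis, Farina and Zhang [6] used this to bound the *running time* by a polynomial.
- The other exponents were settled in late 2026: $p=\infty$ by OpenAI [16] (see also [11]), $p=1$ by Chen and Daskalakis [1], and every fixed finite $p\ge1$ by Fan and Kim [10].

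In all these results a coordinate is a real number. Often, though, the natural unit of a state is a complex number or a vector in physical space, and distance should not depend on the axes chosen for it. One is then led to the norm
$$\|z\|=\Big(\sum_{j=1}^n|z_j|^p\Big)^{1/p},\qquad z_j\in\mathbb R^k,$$
where $|\cdot|$ is Euclidean length. The case $k=2$ is complex $\ell_p$. Equivalence of norms does not help, since it does not preserve nonexpansiveness. Nor can we embed the space in a real one: the Euclidean plane lies isometrically in a finite-dimensional real $\ell_p$ only for even $p$ [15]. To our knowledge, no polynomial time bound was known for any $k\ge2$ and any $p$ other than an even integer.

Our aim is to close this gap for all fixed $k$ and all fixed rational $1<p<\infty$. Table 1 summarizes the outcome. We do not cover unbounded $k$, or the exponents $p=1,\infty$ with $k\ge2$.

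| Norm | Polynomial time |
|---|---|
| real $\ell_p$, $p$ even | [6, 14, 17] |
| real $\ell_\infty$ | [16] |
| real $\ell_p$, fixed $1\le p<\infty$ | [1, 10] |
| $\ell_p$-sums of copies of $\mathbb R^k$, fixed $1<p<\infty$ and $k$ | Theorem 9 |
| sums of boundedly many of the above | Corollary 14 |

*Table 1: Norms for which approximate fixed points can be computed in polynomial time.*

The closest work is that of Fan and Kim [10], and we take the architecture of the algorithm from them. This includes doubling the weights of marked positions, deleting ends that have no witness, averaging witnesses with derandomized coefficients, and dualizing an inner search over polynomials. Their analysis is one-dimensional. It brackets a zero between two points of opposite sign, grades polynomial pieces towards these two points, and approximates increasing functions by chords.

Three new ingredients replace these steps. The first is an inequality with a *margin* at a single point, which takes the place of the bracket. The second is to represent witnesses as measures and compare them through local moments, with a split into near and far cells as in the fast multipole method [12]. The third is a choice of radius that balances approximation error against local curvature. This choice is what keeps the marked region light.

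Section 2 collects some estimates, and Section 3 states the problem. Section 4 produces inequalities with a margin. Section 5 proves the main theorem from a proposition established in Section 6. Section 7 treats direct sums.

## 2 Preliminaries

Fix a rational $p>1$ and an integer $k\ge1$. Put $\alpha=p-1$, $\alpha_0=\min\{1,\alpha\}$ and $\alpha_1=\max\{1,\alpha\}$. The letters $c,C$ denote positive constants that depend only on $p$ and $k$ and may change from line to line. The same dependence is allowed in $O(\cdot)$ and in the degrees of polynomial bounds. For $z\in\mathbb R^k$ and $r,\rho\ge0$, let
$$J(z)=|z|^{p-2}z,\qquad \psi(r,\rho)=\rho\,(r+\rho)^{p-2},$$
with $J(0)=0$ and $\psi(r,0)=0$. Thus $J$ is the gradient of $|z|^p/p$.

**Lemma 1.** The following hold.

1. $|J(z+d)-J(z)|\le C\psi(|z|,|d|)$ and $\langle J(z+d)-J(z),d\rangle\ge c\,|d|\,\psi(|z|,|d|)$.
2. $\psi$ is increasing in $\rho$, $\psi(r,\rho)\le(r+\rho)^\alpha$, and $\psi(r,t\rho)\le t^{\alpha_1}\psi(r,\rho)$ for $t\ge1$.
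3. If $r,\rho\le4\sqrt k$, then $c\rho^{\alpha_1}\le\psi(r,\rho)\le C\rho^{\alpha_0}$.

*Proof.* Items 2 and 3 follow from the formula for $\psi$. For item 1, the Jacobian of $J$ at $z\ne0$ is $|z|^{p-2}$ times a symmetric matrix with spectrum in $[\alpha_0,\alpha_1]$. So it suffices to show that $\int_0^1|z+td|^{p-2}dt$ is within constant factors of $(|z|+|d|)^{p-2}$. This is clear if $|d|\le|z|/2$. Otherwise $|d||t-t_0|\le|z+td|\le3|d|$ for some $t_0\in[0,1]$, and the claim follows because $p-2>-1$. ∎

Put $\theta=\alpha_0/(4k)$. Below, $\nu$ is a multi-index and $|\nu|$ is its degree.

**Lemma 2.** There is an integer constant $A\ge1$ such that, whenever $|z|\ge A\rho>0$ and $|u|_\infty\le1$,
$$J(z+\rho u)=J(z)+\lambda Mu+\sum_{|\nu|\ge2}c_\nu u^\nu .$$
Here $\lambda=\rho|z|^{p-2}$, the matrix $M$ is symmetric with spectrum in $[\alpha_0,\alpha_1]$, and $|c_\nu|_\infty\le\lambda\theta(4k)^{-|\nu|}$. In particular, truncating at degree $D\ge1$ changes each coordinate by at most $\lambda4^{-D}$.

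*Proof.* Let $z'=z/|z|$. For complex $d$ with $|d|_\infty\le1/(4k)$, the sum $\sum_i(z'_i+d_i)^2$ is within $9/16$ of $1$. Hence $d\mapsto J(z'+d)$ extends to a holomorphic map on this polydisc, bounded by $C$. Cauchy's estimates and homogeneity give
$$|c_\nu|_\infty\le C\lambda(4k)^{|\nu|}A^{1-|\nu|}.$$
Since $|\nu|\le2(|\nu|-1)$, a large constant $A$ gives the stated bound. The last claim follows because there are at most $k^m$ monomials of degree $m$. ∎

We use Vaidya's cutting-plane method [18] in the following form.

**Lemma 3** ([10, Lemma 2])**.** Let $\mathcal P\subseteq[-1,1]^N$ be a rational polytope that can only shrink, and let $0<\delta\le1$ be rational. Suppose that at each trial point $v$ we either stop or remove from $\mathcal P$ all points within $\ell_\infty$-distance $\delta$ of $v$. Trial points can be chosen deterministically so that, after $O(N\log(2N/\delta))$ trials, we have stopped or $\mathcal P$ is empty. Apart from the updates, this takes polynomial bit time, given polynomial-size descriptions of the successive polytopes.

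The descriptions may use auxiliary variables. Indeed, the method needs only to separate $v$ from $\mathcal P+[-\delta,\delta]^N$, which is a linear program.

## 3 Nonexpansive Maps on Euclidean Blocks

### 3.1 The Problem

We write points of $\mathbb R^{nk}$ as tuples of $n$ *blocks* in $\mathbb R^k$ and use the norm $\|\cdot\|$ of the introduction.

**Definition 4.** A map $F:[0,1]^{nk}\to[0,1]^{nk}$ is *pointed* if there is $h\in[0,1]^{nk}$ such that $\|F(x)-h\|\le\|x-h\|$ for all $x$. An *$\varepsilon$-fixed point* of $F$ is a point $x$ with $\|F(x)-x\|\le\varepsilon$.

Every nonexpansive map is pointed, by Brouwer's theorem. We access $F$ through an oracle that, given a rational point and a precision $b$, returns its image to $b$ bits per coordinate. We take $\varepsilon\le1$ to be a power of two and put $L=\lceil\log_2(2n/\varepsilon)\rceil$. Running times count bit operations outside the oracle, including all bits exchanged with it.

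**Example 5.** For $k=2$, rotate every block by $\pi/4$ about the centre of its square, then clip to the square. This map is nonexpansive for $\|\cdot\|$. Near the centre, its Lipschitz constant in real $\ell_p$ is at least $2^{|1/p-1/2|}$, which exceeds one unless $p=2$.

### 3.2 From Queries to Inequalities

For a power of two $\Delta$, let $\Gamma=\Delta\mathbb Z^k\cap[0,1]^k$. Let $h^\circ\in\Gamma^n$ be a grid point nearest to $h$. We say that a procedure *succeeds* when it finds an $\varepsilon$-fixed point.

**Lemma 6.** There are powers of two $\Delta,\eta\ge2^{-O(L)}$ with the following property. For each rational $x\in[-1,3]^{nk}$, one oracle call either succeeds or yields a rational $e$ with $|e_j|\le C$ and
$$\sum_j\langle e_j,J(x_j-h^\circ_j)\rangle\ge2\eta .$$

*Proof.* Let $\bar x$ be $x$ clipped to the cube. Put $e'=x-F(\bar x)$, and compute $e$ with $|e-e'|_\infty\le\Delta$. We require $\sqrt k\,\Delta\le\varepsilon/(4n)$. If every $|e_j|\le\varepsilon/(2n)$, then $\|\bar x-F(\bar x)\|\le\|e'\|\le\varepsilon$, and we succeed.

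Otherwise some $|e'_j|\ge\varepsilon/(4n)$. Put $z=x-h$. Then $\|z-e'\|\le\|\bar x-h\|\le\|z\|$. Expanding $\|z-e'\|^p$ along the segment and using Lemma 1 gives
$$\sum_j\langle e'_j,J(z_j)\rangle\ge\sum_j\int_0^1\langle J(z_j)-J(z_j-te'_j),e'_j\rangle\,dt\ge c\,(\varepsilon/n)^{1+\alpha_1}.$$
Choose $\eta$ so that the right side is at least $3\eta$. Replacing $e'$ by $e$ and $h$ by $h^\circ$ changes the left side by at most $Cn\Delta^{\alpha_0}$. This is at most $\eta$ for a suitable $\Delta$. ∎

### 3.3 Boxes and Their Ends

A *box* is a nonempty set of the form $\Gamma\cap\prod_i[l_i,u_i]$, with $l,u\in\Gamma$. A *state* is a tuple of boxes $(X_1,\dots,X_n)$. It is *correct* if $h^\circ_j\in X_j$ for every $j$. A block is *active* if its box is not a singleton.

For an active block, let $o_j$ be the lower corner of $X_j$, and let $R_j$ be its longest side length, attained on axis $i_j$. The change of coordinates $y\mapsto(y-o_j)/R_j$ sends $X_j$ into $[0,1]^k$. We call these the *normalized* coordinates and write $\zeta_j$ for the image of $h^\circ_j$.

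The *lower end* of $X_j$ consists of its points whose normalized $i_j$-th coordinate is below $1/4$. The *upper end* consists of those for which it is at least $3/4$. Deleting either end leaves a box whose side on that axis is at most $3R_j/4$.

Given $\xi_j\in[-1,2]^k$ for the active blocks, a *normalized query* applies Lemma 6 at $x_j=o_j+R_j\xi_j$, with each inactive block at its only point. We multiply each returned $e_j$ by $R_j^\alpha\le1$ and round to $O(L)$ bits. By homogeneity of $J$, an unsuccessful normalized query returns vectors with $|e_j|\le C$ such that, if the state is correct,
$$\sum_j\langle e_j,J(\xi_j-\zeta_j)\rangle\ge\eta. \tag{1}$$
In (1), and throughout Sections 4 and 6, $j$ ranges over the active blocks.

## 4 Inequalities with a Margin

The slack in (1) is exponentially small, so a coarse approximation of $J$ cannot make use of it. We now combine many queries in a small product of balls into one inequality with much more slack. The price is that these balls must stay away from the hidden point.

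**Proposition 7.** There are a constant $\gamma>0$ and a deterministic polynomial-time procedure with the following behaviour. Given a state, rational points $x_j\in[0,1]^k$ and rational radii $0<\rho_j\le1$, it succeeds, aborts, or returns a rational vector $a\ne0$. If the state is correct and $|x_j-\zeta_j|\ge A\rho_j$ for all $j$, then it does not abort, and any returned vector satisfies
$$\sum_j\langle a_j,J(x_j-\zeta_j)\rangle\ \ge\ \gamma\sum_j|a_j|_1\,\psi(|x_j-\zeta_j|,\rho_j). \tag{2}$$

*Proof.* Fix a rational polytope $\mathcal M$ of symmetric $k\times k$ matrices that contains all those with spectrum in $[\alpha_0,\alpha_1]$, and whose members have spectrum in $[\alpha_0/2,2\alpha_1]$. It exists because the first set of matrices is compact and lies in the interior of the second, which is convex.

Fix an integer $C_0\ge k^{\alpha/2}$ and a degree $D=O(L)$, specified below. A *local description* gives, for each $j$, a number $\lambda_j$ and a polynomial map
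$$P_j(u)=b_j+M_ju+\sum_{2\le|\nu|\le D}c_{j\nu}u^\nu,$$
subject to the linear constraints
$$0\le\lambda_j\le C_0,\qquad |b_j|_\infty\le C_0,\qquad M_j\in\lambda_j\mathcal M,\qquad |c_{j\nu}|_\infty\le\lambda_j\theta(4k)^{-|\nu|}.$$
There are $N=O(nL^k)$ variables. Under the hypothesis of the proposition, Lemma 2 with $z=x_j-\zeta_j$ and $\rho=\rho_j$ provides a *true* description. Its $P_j(u)$ is within $C4^{-D}$ of $J(x_j+\rho_ju-\zeta_j)$ for $|u|\le1$.

Put $\gamma_0=\alpha_0/(16k)$. Call a description *balanced* if $|b_j|_\infty\le\gamma_0\lambda_j$ for all $j$. We claim that each $P_j$ in a balanced description has a zero that is easy to approximate. If $\lambda_j=0$, then $P_j=0$.

Otherwise, on the unit ball the Jacobian of the nonlinear terms has norm at most
$$\sqrt k\,\lambda_j\theta\sum_{m\ge2}m4^{-m}\le\alpha_0\lambda_j/4 .$$
Hence the Jacobian of $P_j$ has norm at most $3\alpha_1\lambda_j$, and its symmetric part is at least $(\alpha_0\lambda_j/4)I$. It follows that $\langle P_j(u),u\rangle\ge0$ for $|u|=1/4$. By Brouwer's theorem, $P_j$ has a zero of length at most $1/4$. The map
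$$u\mapsto u-\frac{\alpha_0}{36\alpha_1^2\lambda_j}P_j(u)$$
has Lipschitz constant at most $1-c$ on the unit ball. Iterating it from $0$, with rounding, finds $u_j$ with $|u_j|\le1$ and $|P_j(u_j)|\le\delta$ in $O(\log(2/\delta))$ steps and with $O(\log(2/\delta))$ bits per coordinate.

Let $\mathcal K$ be the polytope of descriptions satisfying all inequalities added so far. We apply Lemma 3, after a constant rescaling, to its balanced part. At a trial $v$, if there is a balanced member of $\mathcal K$ within $\delta$ of $v$, choose one and compute its points $u_j$. Make the normalized query $\xi_j=x_j+\rho_ju_j$. Unless it succeeds, add the inequality
$$\sum_j\langle e_j,P_j(u_j)\rangle\ge\eta/2 .$$
For every description within $\delta$ of $v$, the left side is at most $CnN\delta$. A suitable $\delta\ge2^{-O(L)}$ therefore removes all of them. By (1), the true description survives if we choose $D$ with $Cn4^{-D}\le\eta/2$.

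After polynomially many trials we have succeeded or no balanced member remains. If $\mathcal K$ is empty, we abort; this cannot happen when there is a true description. Otherwise
$$\min_{\mathcal K}\ \max_{j,i,\pm}\ (\pm b_{ji}-\gamma_0\lambda_j)>0 .$$
Linear programming duality gives multipliers $\pi^\pm_{ji}\ge0$ such that $\sum\pi^\pm_{ji}(\pm b_{ji}-\gamma_0\lambda_j)>0$ throughout $\mathcal K$. Return $a_{ji}=\pi^+_{ji}-\pi^-_{ji}$. Since $\lambda_j\ge0$,
$$\sum_j\big(\langle a_j,b_j\rangle-\gamma_0|a_j|_1\lambda_j\big)>0\quad\text{throughout }\mathcal K .$$
In particular $a\ne0$. The true description has $b_j=J(x_j-\zeta_j)$ and $\lambda_j\ge2^{-\alpha_1}\psi(|x_j-\zeta_j|,\rho_j)$. This gives (2) with $\gamma=2^{-\alpha_1}\gamma_0$.

The added inequalities involve only the rounded vectors $e_j$ and $u_j$. So all linear programs, and the output $a$, have polynomial bit length. ∎

## 5 Tracking Down the Fixed Point

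We cannot tell whether the hypothesis of Proposition 7 holds. Instead we *mark* every position of the hidden point at which it might fail. If the search as a whole fails, some hidden block has been marked, and we increase the weight of the marked positions. This works provided that the marks are light.

A *weighting* is a tuple of probability distributions $w_j$ on $\Gamma$. Each is given by a partition of $\Gamma$ into boxes on which it is constant. Put $\sigma=\min\{1,\alpha/k\}$.

**Proposition 8.** There is a constant $H_0$ with the following property. Given a state with an active block, a weighting, and a power of two $H\ge H_0$, a deterministic procedure runs in time polynomial in $n$, $L$, $H$ and the size of the weighting. It either succeeds or returns an end of an active box together with sets $Z_j\subseteq X_j$, each a union of polynomially many boxes, such that:

1. $\sum_jw_j(Z_j)\le Cn^4H^{-\sigma}\log^{k+2}(nH)$;
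2. if the state is correct and $h^\circ_j\notin Z_j$ for all $j$, then the returned end does not contain the corresponding block of $h^\circ$.

The proof occupies the next section. We first deduce the main result.

**Theorem 9.** Fix a rational $p>1$ and an integer $k\ge1$. A deterministic algorithm computes an $\varepsilon$-fixed point of any pointed map $F:[0,1]^{nk}\to[0,1]^{nk}$ in time polynomial in $n$ and $\log(1/\varepsilon)$. In particular, this holds for every nonexpansive map.

*Proof.* Start with uniform weights and proceed in phases, stopping at the first success. A phase begins with $X_j=\Gamma$ for all $j$. It repeatedly applies Proposition 8 and deletes the returned end. Each side of each box can shrink only $O(L)$ times, so after $O(nL)$ applications all boxes are singletons. The phase then queries the remaining point.

Let $Z^*_j$ be the union of the sets returned for block $j$ during the phase. Choose $H$ to be a power of two of size $(CnL)^{6/\sigma}$, up to a factor two, with $C$ large enough. Item 1 then gives $\sum_jw_j(Z^*_j)\le1/4$.

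Suppose the phase does not succeed. Then $h^\circ_j\in Z^*_j$ for some $j$. Otherwise, by item 2, all states would have been correct, and the last query would have been at $h^\circ$. There the inequality of Lemma 6 reads $0\ge2\eta$, so that query would have succeeded.

At the end of the phase, double $w_j$ on $Z^*_j$ and renormalize, for every $j$. The product $\prod_jw_j(h^\circ_j)$ is multiplied by at least
$$2\prod_j\big(1+w_j(Z^*_j)\big)^{-1}\ge2e^{-1/4}>3/2 .$$
It starts at $|\Gamma|^{-n}$ and never exceeds one. Hence there are $O(nL)$ phases.

Only polynomially many boxes are ever marked. Since $k$ is fixed, cutting $\Gamma$ along all their facets gives polynomially many boxes. On each of them the unnormalized weight is a power of two with $O(nL)$ bits. So the weightings have polynomial size. ∎

If $F$ is a contraction with factor $\lambda<1$, a $(1-\lambda)\varepsilon$-fixed point lies within $\varepsilon$ of the fixed point. Such a point can therefore be found in time polynomial in $n$, $\log(1/\varepsilon)$ and $\log(1/(1-\lambda))$.

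## 6 Discarding an End

This section proves Proposition 8. We work in normalized coordinates and let $m$ be the number of active blocks.

### 6.1 The Idea

For each end we keep a probability measure that is consistent with all inequalities found so far and places the hidden block in that end. We average these measures and look at a point where the averaged field $J$ nearly vanishes. There, inequality (2) refutes the average, and also every measure with almost the same local moments.

Ignoring logarithms and powers of $m$, there are about $H$ moments, so about $H$ refutations leave some end without a measure. Each refutation marks weight about $H^{-1-\sigma}$. The spare factor $H^{-\sigma}$ is what item 1 asks for.

Three constants will be chosen: first $\Lambda$, then an integer $B$, and finally $H_0$. The constants in Lemma 10 and in (5) do not depend on $\Lambda$ or $B$.

### 6.2 Cells and Moments

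Put $\tau=H^{-2}$, and let $s\ge2$ be the least integer with $2^{-s\alpha_0}\le\tau$. We use half-open dyadic cubes in $[0,1]^k$, closed along the upper boundary of $[0,1]^k$. The side of a cube $Q$ is $\ell_Q$.

A *pixel* is a dyadic cube of side $2^{-s}$. Let $Y$ be the set of pixel centres, which has size polynomial in $H$. Write $\hat y$ for the centre of the pixel containing $y$. A pixel has $\ell_Q^\alpha\le\tau$, and Lemma 1 gives
$$|J(x-y)-J(x-\hat y)|\le C\tau\qquad(x,y\in[0,1]^k). \tag{3}$$
We move the weight of each point of $X_j$ to its pixel centre. This turns $w_j$ into a measure on $Y$ of mass at most one.

Fix a block $j$. Let $Q^B$ be the set of points within distance $B\ell_Q$ of $Q$. Starting from $[0,1]^k$, subdivide each cube $Q$ that is not a pixel and satisfies
$$\ell_Q>H^{-1/k}\qquad\text{or}\qquad w_j(Q^B)>1/H .$$
The resulting cubes are the *cells* of block $j$. For a given side length, each point lies in $O(1)$ of the sets $Q^B$. So $O(H)$ cubes of each size are subdivided, and there are $O(H\log H)$ cells. Every cell satisfies
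$$\ell_Q^\alpha\le H^{-\sigma}\qquad\text{and}\qquad\ell_Q^\alpha\,w_j(Q^B)\le H^{-1-\sigma}. \tag{4}$$

For a probability measure $\mu$ on $Y$, define its *field*, its *curvature* and its *error*:
$$S_\mu(x)=\int J(x-y)\,d\mu(y),\qquad \kappa_\mu(x,\rho)=\int\psi(|x-y|,\rho)\,d\mu(y),$$
$$E^\beta_\mu(x)=\tau+\sum_{Q:\ \operatorname{dist}(x,Q)\le\beta\ell_Q}\mu(Q)\,\ell_Q^\alpha .$$
The sum runs over cells. We abbreviate $E^A_\mu$ to $E_\mu$, and say that a cube $Q$ is *near* $x$ if $\operatorname{dist}(x,Q)\le A\ell_Q$.

The *moments* of $\mu$ are the numbers
$$\int_Q\big((y-y_Q)/\ell_Q\big)^\nu\,d\mu(y)\in[-1,1],$$
where $Q$ is a cell with centre $y_Q$ and $|\nu|\le\log_2H$. Let $N_0=O(H\log^{k+1}H)$ bound their number in every block, and put $\delta=\tau/N_0$. Two measures are *close* if corresponding moments differ by at most $2\delta$.

We shall need the following comparison. For any dyadic cube $Q$, any $y,y'\in Q$, any $x\in[0,1]^k$ and any $0<\rho\le1$,
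$$\psi(|x-y|,\rho)\le C\psi(|x-y'|,\rho)+C\ell_Q^\alpha\,\mathbf 1[Q\text{ is near }x]. \tag{5}$$
If $Q$ is not near $x$, or if $\ell_Q\le\rho$, then $|x-y|+\rho$ and $|x-y'|+\rho$ are within a factor $1+\sqrt k$ of each other. In the remaining case the left side is at most $(|x-y|+\rho)^\alpha\le C\ell_Q^\alpha$. This proves (5).

**Lemma 10.** If $\mu$ and $\mu'$ are close, $x\in[0,1]^k$ and $0<\rho\le1$, then
$$|S_{\mu'}(x)-S_\mu(x)|\le CE_\mu(x),\qquad \kappa_\mu(x,\rho)\le C\kappa_{\mu'}(x,\rho)+CE_\mu(x).$$

*Proof.* On a cell that is not near $x$, apply Lemma 2 with $z=x-y_Q$ and radius $\ell_Q$. Up to an error $C\tau$, the function $J(x-y)$ is a polynomial of degree $\log_2H$ in $(y-y_Q)/\ell_Q$, with coefficients bounded by $C$. Together, these cells contribute at most $C\tau+CN_0\delta\le C\tau$ to the difference of the fields.

On a near cell, $|J(x-y)|\le C\ell_Q^\alpha$. The moment of degree zero gives $\mu'(Q)\le\mu(Q)+2\delta$. Summing over the near cells proves the first inequality.

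For the second, integrate (5) over each cell against $\mu$, with $y'\in Y\cap Q$ minimizing the right side. Then use $\mu(Q)\le\mu'(Q)+2\delta$ in the first term, together with $\psi\le C$, and sum over the cells. ∎

### 6.3 Witnesses

A *model* is a tuple $(\mu_j)$ of probability measures on $Y$, one for each active block. In a correct state, the *true model* consists of the point masses at $\hat\zeta_j$. We maintain a list of linear inequalities on models, initially empty.

A *witness* for an end of $X_j$ is a model that satisfies the list and whose $j$-th measure is supported in that end. The support condition means that the $i_j$-th coordinate is below $1/4$ for the lower end and above $3/4$ for the upper end. A *panel* chooses one witness $\mu^t$ for each of the $2m$ ends $t$.

The moment vectors of panels form a polytope $\mathcal P$ in dimension at most $2m^2N_0$. It is a linear image of a polytope with a polynomial-size description. We apply Lemma 3 to $\mathcal P$ with radius $\delta$.

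Say that a panel *matches* a trial $v$ if its moment vector is within $\delta$ of $v$. If no panel matches, there is nothing to remove. Otherwise we find a matching panel $(\mu^t)$ by linear programming. For coefficients $\omega_t\in[1,2)$, to be chosen in Section 6.5, put
$$\bar\mu=\frac{\sum_t\omega_t\mu^t}{\sum_t\omega_t},\qquad \mu^\circ=\frac1{2m}\sum_t\mu^t .$$
Then $\bar\mu\le2\mu^\circ$. Moreover, the $\omega$-average of any matching panel is close to $\bar\mu$ in every block.

### 6.4 The Centre and the Radius

Fix a block and omit its index. The field $S_{\bar\mu}$ is the gradient of the convex function $\int|x-y|^p/p\,d\bar\mu(y)$, which attains its minimum in $[0,1]^k$. By (3), exhaustive search therefore finds $x\in Y$ with
$$|S_{\bar\mu}(x)|\le C\tau. \tag{6}$$
Next we find a power of two $\rho\le1$ such that
$$\Lambda E_{\bar\mu}(x)\le\kappa_{\bar\mu}(x,\rho)\le C\Lambda E_{\bar\mu}(x). \tag{7}$$
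To see that it exists, note that $\kappa_{\bar\mu}(x,1)\ge c$, while $E_{\bar\mu}(x)\le2H^{-\sigma}$ by (4). For large $H_0$, the left inequality thus holds at $\rho=1$ with a factor four to spare. Halving $\rho$ divides the curvature by at most $2^{\alpha_1}$. Finally, the curvature is at most $C\rho^{\alpha_0}$, whereas $E_{\bar\mu}(x)\ge\tau$. So $O(\log H)$ halvings find a suitable $\rho$, and it suffices to evaluate the ratio of curvature to error within a factor two.

The next lemma describes where Proposition 7 can fail. The description no longer refers to $x$ or $\rho$, which is what allows us to bound its weight.

**Lemma 11.** The constant $B$ and a constant $C_1$ can be chosen, in terms of $\Lambda$, so that every $\xi\in[0,1]^k$ with $|x-\xi|<A\rho$ satisfies
$$|S_{\bar\mu}(\hat\xi)|\le C_1E^B_{\mu^\circ}(\hat\xi).$$

*Proof.* By (3), Lemma 1, (6) and (7),
$$|S_{\bar\mu}(\hat\xi)|\le C\tau+C\kappa_{\bar\mu}(x,A\rho)\le C\tau+C\kappa_{\bar\mu}(x,\rho)\le C\Lambda E_{\bar\mu}(x).$$
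It remains to compare the error at $x$ with the error at $\hat\xi$.

Let $B'\ge A+\sqrt k$, and call a cell near $x$ *small* if $\ell_Q<\rho/B'$. Every point $y$ of a small cell has $|x-y|\le\rho$. Hence
$$\psi(|x-y|,\rho)\ge c\rho^\alpha\ge c\,(B')^\alpha\ell_Q^\alpha .$$
The small cells therefore contribute at most
$$C(B')^{-\alpha}\kappa_{\bar\mu}(x,\rho)\le C\Lambda(B')^{-\alpha}E_{\bar\mu}(x)$$
to $E_{\bar\mu}(x)$. The constant here does not depend on the partition into cells. Choose $B'$ so that this contribution is at most $E_{\bar\mu}(x)/2$.

Every other cell near $x$ satisfies
$$\operatorname{dist}(\hat\xi,Q)\le\sqrt k\,2^{-s}+A\rho+A\ell_Q\le(\sqrt k+AB'+A)\,\ell_Q .$$
Take $B\ge\sqrt k+AB'+A$. Then $E_{\bar\mu}(x)\le2E^B_{\bar\mu}(\hat\xi)\le4E^B_{\mu^\circ}(\hat\xi)$, which proves the lemma. ∎

### 6.5 The Marks

For each block $j$, point $y\in Y$ and end $t$, compute a multiple $r_t(j,y)$ of $\tau$ that is within $\tau$ of the $i_j$-th coordinate of $S_{\mu^t_j}(y)$. Compute also a rational $\tilde E(j,y)$ between $E^B_{\mu^\circ_j}(y)$ and twice that number. None of these depends on $\omega$. Call $(j,y)$ *doubtful* if
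$$\Big|\sum_t\omega_t\,r_t(j,y)\Big|\le4m(C_1+1)\,\tilde E(j,y).$$
We have $\sum_t\omega_t\le4m$ and $\tau\le\tilde E(j,y)$. Lemma 11 therefore shows that
$$|x_j-\xi|<A\rho_j\quad\Longrightarrow\quad(j,\hat\xi)\text{ is doubtful}\qquad(\xi\in[0,1]^k). \tag{8}$$

**Lemma 12.** In polynomial time we can choose $\omega$ so that the sum of $w_j(y)$ over the doubtful pairs is at most $Cm^2H^{-1-\sigma}$.

*Proof.* First choose the $\omega_t$ independently and uniformly among the multiples of $\tau$ in $[1,2)$. Fix $(j,y)$. If the $i_j$-th coordinate of $y$ is at least $1/2$, let $t$ be the lower end of $X_j$. Otherwise let $t$ be its upper end.

For $y'$ in the support of $\mu^t_j$, the $i_j$-th coordinate of $y-y'$ has a fixed sign and magnitude at least $1/4$. Also $|y-y'|\le\sqrt k$. Hence $|r_t(j,y)|\ge c$, provided $H_0$ is large.

Condition on all the other coefficients. The sum in the definition of doubtfulness takes $1/\tau$ equally likely values, spaced at least $c\tau$ apart. So $(j,y)$ is doubtful with probability at most
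$$\tau+Cm\tilde E(j,y)\le CmE^B_{\mu^\circ_j}(y).$$
By (4),
$$\sum_{y\in Y}w_j(y)\,E^B_{\mu^\circ_j}(y)\le\tau+\sum_Q\mu^\circ_j(Q)\,\ell_Q^\alpha\,w_j(Q^B)\le2H^{-1-\sigma}.$$
Summing over $j$ gives the required bound in expectation.

Now fix the coefficients one at a time, without increasing the conditional expectation. Each sum $\sum_t\omega_tr_t(j,y)$ is an integer multiple of $\tau^2$ of magnitude at most $Cm$. Its conditional distribution can therefore be computed exactly, in polynomial time, by repeated convolution. ∎

At each trial with a matching panel, we choose $\omega$ by Lemma 12. We add to $Z_j$ all points of $X_j$ whose pixel centre $y$ makes $(j,y)$ doubtful. Then we compute $x_j$ and $\rho_j$ as in Section 6.4. For inactive blocks, $Z_j$ is empty.

### 6.6 The Refutation

Run Proposition 7 with these $x_j$ and $\rho_j$. If it succeeds, we are done. If it aborts, return an arbitrary end and the current sets $Z_j$. By (8), an abort means that the state is incorrect or that a hidden block is marked, so item 2 of Proposition 8 holds vacuously.

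Otherwise we obtain $a\ne0$. Define
$$g_j(y)=\langle a_j,J(x_j-y)\rangle-\gamma_1|a_j|_1\,\psi(|x_j-y|,\rho_j)+C_2\tau|a_j|_1 .$$
By (3), and by (5) applied to a pixel, we can choose positive constants $\gamma_1,C_2$, independent of $\Lambda$ and $B$, so that
$$g_j(\hat\xi)\ge\langle a_j,J(x_j-\xi)\rangle-\gamma|a_j|_1\,\psi(|x_j-\xi|,\rho_j)\qquad(\xi\in[0,1]^k).$$
Round the values of $g_j$ on $Y$ upwards to rationals, by at most $\tau|a_j|_1$. Add to the list the inequality
$$\sum_j\int g_j\,d\mu_j\ge0. \tag{9}$$
If the state is correct and no hidden block is marked, then (8) and (2) show that the true model satisfies (9).

We check that (9) removes every matching panel. Let $\mu'$ be the $\omega$-average of such a panel. By Lemma 10, (6) and (7),
$$\begin{aligned}
\int g_j\,d\mu'_j
&\le|a_j|_1\big(|S_{\mu'_j}(x_j)|-\gamma_1\kappa_{\mu'_j}(x_j,\rho_j)+C\tau\big)\\
&\le|a_j|_1\big(CE_{\bar\mu_j}(x_j)-c\,\kappa_{\bar\mu_j}(x_j,\rho_j)\big)\\
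&\le|a_j|_1\,(C-c\Lambda)\,E_{\bar\mu_j}(x_j).
\end{aligned}$$
The constants $c,C$ here are independent of $\Lambda$ and $B$. Fix $\Lambda$ so that $C-c\Lambda<0$. Since $a\ne0$, the model $\mu'$ violates (9). By linearity, so does one of the witnesses in the panel. This is the update required by Lemma 3.

*Proof of Proposition 8.* By Lemma 3, the number of trials is
$$O\big(m^2N_0\log(mN_0/\delta)\big)=O\big(m^2H\log^{k+2}(mH)\big).$$
Multiplying by the bound of Lemma 12 proves item 1. This holds whether or not the state is correct.

If the procedure has not stopped earlier, $\mathcal P$ becomes empty. Then some end has no witness. We find such an end by linear programming and return it. Under the hypothesis of item 2, the true model satisfies every inequality on the list, so it is a witness for every end containing a hidden block. This proves item 2.

Each $Z_j$ is a union of at most $|Y|$ boxes. The inputs $x_j,\rho_j$ to Proposition 7 have $O(\log H)$ bits. Hence the inequalities (9) have polynomial bit length, independently of the panels chosen earlier. The irrational quantities used are built from rational powers of rationals, and polynomially many bits of them suffice. The running time is therefore polynomial. ∎

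## 7 Direct Sums

We now combine Theorem 9 with the algorithms for other norms. Consider families of norms on spaces $\mathbb R^d$ that satisfy $|z|_\infty\le\|z\|\le d\,|z|_\infty$. Call such a family *tractable* if $\varepsilon$-fixed points of nonexpansive self-maps of the cube can be computed in time polynomial in $d$ and $\log(1/\varepsilon)$, in the oracle model of Section 3.1. The sum $X\oplus_qY$ carries the $\ell_q$ norm of the pair $(\|x\|_X,\|y\|_Y)$.

The proof below feeds the second output of a map back into its second input and cancels the distance on that wire. For $q=1$, Dal Lago, Hoshino and Pistone [5] use this cancellation to construct a trace on metric domains. For the maximum norm, nesting two solvers in this way is the decomposition of Chen, Li and Yannakakis [3, 4].

**Proposition 13.** The $\ell_q$-sums of members of two tractable families form a tractable family, for every $1\le q\le\infty$.

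*Proof.* Let $F$ be a nonexpansive self-map of the cube in $X\oplus_qY$, of total dimension $d$. Put $t=\varepsilon/(4d)$ and $G=(G_1,G_2)=(1-t)F$. For each $x$, let $y(x)$ be the fixed point of the contraction $G_2(x,\cdot)$, and put $g(x)=G_1(x,y(x))$.

For $q<\infty$,
$$\|g(x)-g(x')\|^q+\|y(x)-y(x')\|^q\le\|x-x'\|^q+\|y(x)-y(x')\|^q .$$
Cancelling the common term shows that $g$ is nonexpansive. For $q=\infty$, strict contraction first gives $\|y(x)-y(x')\|\le\|x-x'\|$, and the same conclusion follows.

A $t\delta$-fixed point of $G_2(x,\cdot)$ is within $\delta$ of $y(x)$. So the algorithm for $Y$ evaluates $y(x)$, and hence $g(x)$, to any requested precision in polynomial time. Use the algorithm for $X$ to find an $(\varepsilon/4)$-fixed point $x$ of $g$, and compute $y$ within $\varepsilon/8$ of $y(x)$. Then $(x,y)$ is an $(\varepsilon/2)$-fixed point of $G$. Since $\|F-G\|\le\varepsilon/4$ on the cube, it is an $\varepsilon$-fixed point of $F$. ∎

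Real $\ell_p$ is tractable for every fixed $1\le p\le\infty$ [10, Theorem 1], the case $p=\infty$ being due to [16]. Together with Theorem 9, this gives the following.

**Corollary 14.** Fix an expression built by the operations $\oplus_q$ from finitely many summands. Suppose each summand is either a real $\ell_p$ space with fixed $1\le p\le\infty$, or an $\ell_p$-sum of copies of $\mathbb R^k$ with fixed $k$ and fixed rational $1<p<\infty$. As the numbers of coordinates and blocks vary, the resulting norms form a tractable family.

For example, a bounded number of Euclidean blocks of arbitrary dimension may be added to those allowed in Theorem 9.

## 8 Conclusion

We have shown that approximate fixed points in complex $\ell_p$, and in $\ell_p$-sums of Euclidean spaces of any fixed dimension, can be computed in deterministic polynomial time for fixed rational $1<p<\infty$. The order of the real line is thus not essential to the method of [10]. What the proof uses is that the gradient of each summand is analytic away from a single point, with curvature comparable in all directions.

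The degree of our polynomial bound depends on $p$ and $k$, and we have not tried to reduce it. For unbounded $k$, the numbers of pixels and moments cease to be polynomial. At $p=1$, both the radial curvature needed in Proposition 7 and the spare factor $H^{-\sigma}$ disappear. At $p=\infty$, no power of the norm is a sum over blocks, and one would need a vector-valued version of the different method in [16].

These cases remain open. So do the Schatten norms with exponents other than even integers, whose gradients are singular along a determinantal variety. Our results do not decide whether every efficiently computable norm is tractable.
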